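\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,titlesec}
\numberwithin{equation}{section}
\titleformat{\section}[block]{\large\scshape\centering}{\thesection.}{0.4em}{}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.4em}{}[.]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Oe}{\Omega^{\mathrm e}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
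\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\large\bfseries CORRECTLY POSED BOUNDARY PROBLEMS\\ FOR ULTRAHYPERBOLIC EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{quote}\small
\textsc{Abstract.} We construct an explicit correctly posed boundary problem for real second order operators of arbitrary signature on non-trapping bounded domains. For the ultrahyperbolic operator and its perturbations, the domains include all smooth strictly convex ones and all convex polytopes with non-characteristic faces. The boundary condition does not depend on the type of the operator, and it is local, being a differential equation of infinite order on the boundary. This gives a concrete and stable answer to a question raised by Petrowsky in 1946. On a cube the problem gains one derivative, which no choice of one finite order condition per face can do. The proof rests on a Green formula for square integrable solutions, obtained without any analysis of reflected or glancing rays.
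\end{quote}

\section{Introduction}

\subsection{Introduction and main results}
Let $\Omega\subset\R^n$ be a bounded domain. For the Laplacian one prescribes the values of the solution on $\dO$. For the wave operator on a cylinder one prescribes Cauchy data on the bottom and one condition on the side. Both problems are correctly posed in the sense of Hadamard, both are local, and both survive a perturbation of the coefficients.

No such problem presents itself for the \emph{ultrahyperbolic} operator
\begin{equation}\label{P0}
P_0=-\partial_1^2-\dots-\partial_{n_+}^2+\partial_{n_++1}^2+\dots+\partial_n^2,\qquad 2\le n_+\le n-2 .
\end{equation}
There are no spacelike hypersurfaces and there is no time orientation. Petrowsky \cite{Pe} singled out \eqref{P0} in 1946 as an equation for which no correctly posed boundary problem was known. H\"ormander \cite{Ho55} proved that one exists in an abstract sense: some realization between the minimal and the maximal operator has a bounded inverse. His argument does not exhibit a boundary condition. The explicit problems found since then concern special domains or special classes of equations, and several are non-local; see Section \ref{related}. To our knowledge, no local boundary condition has been shown to be correct on a general class of bounded domains, or for general variable coefficients.

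In this paper we give such a condition. Let $P=-\operatorname{div}(A\,d\,\cdot)+V$ have smooth real coefficients. The symmetric tensor $A$ may have any signature, and may even change type. We consider the problem
\begin{equation}\label{bvp}
Pu=f\ \text{ in }\Omega,\qquad \partial_\nu u-i\Lambda u=h\ \text{ on }\dO .
\end{equation}
Here $\partial_\nu$ is the conormal derivative and $\Lambda$ is an \emph{impedance}, that is, a bounded operator $H^{1/2}(\dO)\to H^{-1/2}(\dO)$ with $\Re\ip{\Lambda\varphi}{\varphi}\ge c\|\varphi\|_{H^{1/2}}^2$ for some $c>0$. The domain is assumed \emph{admissible}: near each boundary point it is either an intersection of regions with non-characteristic boundary, or smooth and strictly convex in null directions. Solutions are sought in a space $\cX$ of square integrable functions with Cauchy data in $H^{1/2}\times H^{-1/2}$. Precise definitions are given in Section \ref{setup}.

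\begin{theorem}[cf.\ Theorem \ref{solv}]\label{A}
Let $\Omega$ be admissible and non-trapping for $P$. Assume that no non-zero smooth solution of $Pu=0$ is supported in $\Ob$. Then for every impedance $\Lambda$, every $f\in L^2(\Omega)$ and every $h\in H^{-1/2}(\dO)$, problem \eqref{bvp} has exactly one solution $u\in\cX$, and $u$ depends continuously on $(f,h)$. If $\dO$ has no characteristic point, then
\begin{equation}\label{gain}
\|u\|_{H^{1/2}(\Omega)}\le C\big(\|f\|_*+\|h\|_{H^{-1/2}(\dO)}\big),
\end{equation}
where $\|\cdot\|_*$ is the norm of the dual of $H^{1/2}(\Omega)$.
\end{theorem}

The assumption on supported solutions is necessary, since no boundary condition can exclude them. The obvious impedance is $(1+\Delta)^{1/2}$, where $\Delta\ge0$ is the Laplacian of $\dO$ for an auxiliary Riemannian metric. It is not local. Our second result shows that the condition can nevertheless be made local.

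\begin{theorem}[cf.\ Theorem \ref{local} and Corollary \ref{flat}]\label{B}
Let $E(\lambda)=\prod_{k\ge0}(1+4^{-k}\lambda)$. Under the hypotheses of Theorem \ref{A}, the boundary condition
\begin{equation}\label{Ebc}
E(\Delta/2)\,(\partial_\nu u-h)=i\,E(\Delta)\,u
\end{equation}
is correctly posed. It is local: it holds on $\dO$ if and only if it holds near each point of $\dO$.

The hypotheses are satisfied by $P_0$, and by every $P$ whose coefficients are $C^1$-close to those of $P_0$, on each of the following bounded domains: a smooth strictly convex domain, a convex polytope with no characteristic facet, and a product of smooth domains in $\R^{n_+}$ and $\R^{n-n_+}$.
\end{theorem}

Finally, we examine what conditions of finite order can achieve.

\begin{theorem}[cf.\ Propositions \ref{ball} and \ref{cube}]\label{C}
On the unit ball, the problem $P_0u=f$, $\partial_\nu u-iu=h$ has a unique smooth solution for all smooth data. On the unit cube, where \eqref{Ebc} satisfies \eqref{gain}, no problem with one differential condition of finite order on each face satisfies such an estimate.
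\end{theorem}

We do not treat re-entrant corners, or characteristic points at which null convexity fails. The condition \eqref{bvp} has complex coefficients, and we do not claim that its solutions are smooth for smooth data.

\subsection{Main ideas of the proof}
For a smooth solution of \eqref{bvp}, Green's formula gives
\begin{equation}\label{formal}
\Re\ip{\Lambda u}{u}_{\dO}=-\Im\ip{f}{u}_\Omega-\Im\ip{h}{u}_{\dO},
\end{equation}
whatever the signature. Thus the boundary condition controls the Cauchy data, and non-trapping lets the Cauchy data control $u$. Duality then produces solutions in $L^2$. The difficulty is to prove \eqref{formal} for these weak solutions. A priori, flux could be lost at infinite frequency along reflected rays, at glancing points or at corners.

We do not follow reflected rays. We write $u$ as the sum of an $H^1$ function and a function $w\in L^2$ supported in $\Ob$ with $Pw\in H^{-1}$. The key estimate, Proposition \ref{ext}, says that for every pseudodifferential operator $S$ of order zero, $Sw$ belongs to $H^1$ \emph{outside} $\Omega$. It follows from a division of the symbol of $S$ by that of $P$, with a remainder that preserves supports. This bounds all boundary terms in a positive commutator argument, which can then be run along unbroken bicharacteristics. We obtain half a derivative of regularity, and this is enough for Green's formula.

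The division fails at characteristic boundary points, which cannot be avoided on a smooth convex domain. There we use as a coordinate the square root of a solution of the eikonal equation. This turns the characteristic set into a corner with two non-characteristic faces. The new operator has double characteristics, which are handled by null convexity.

\subsection{Related work and context}\label{related}
The abstract theory of \cite{Ho55} is developed further by Burskii \cite{Bu26}, who also studied the ultrahyperbolic Dirichlet problem \cite{Bu88}. Dezin \cite{Dez} constructed correct problems on boxes from conditions that link opposite faces. Bubnov--Vragov \cite{BV} treated particular classes of ultrahyperbolic equations. Problems with data on characteristic surfaces are due to Blagoveshchenskii \cite{Bl} and Kharibegashvili \cite{Kh}; see Demchenko \cite{Dem} for recent work. Craig--Weinstein \cite{CW} solved the Cauchy problem under a non-local constraint on the data. The search for boundary conditions independent of type, and the question of the identity of weak and strong solutions, go back to Friedrichs \cite{Fr}. In two dimensions, Cattaneo--Mnev \cite{CM} studied the Lagrangian property of Cauchy data for the wave equation, which is related to our Green formula.

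Several of our tools are borrowed. The non-trapping condition and the space of supported solutions come from Duistermaat--H\"ormander \cite{DH}. The sign in \eqref{bvp} is a boundary version of complex absorption, as used by Vasy \cite{Va}. The escape function in Proposition \ref{reg} is the standard one \cite[App.~E]{DZ}. Division of symbols by $p$ is familiar from boundary propagation of singularities \cite[Ch.~XXIV]{Ho}, and control of a solution by its Cauchy data along unbroken rays appears in Bardos--Lebeau--Rauch \cite{BLR}. Rational approximation of a square root underlies the absorbing conditions of Engquist--Majda \cite{EM}; see \cite{GLS} for the limitations of finite order. Operators of infinite order are classical in the theory of ultradistributions \cite{Ko}.

\subsection{Structure of the paper}
Section \ref{setup} fixes the geometric and functional setting. Section \ref{main} proves the Green formula and Theorem \ref{A}. Section \ref{appl} contains the applications, namely Theorems \ref{B} and \ref{C}.

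\section{Geometric and analytic setup}\label{setup}

\subsection{Operators and domains}
Let $X$ be a manifold of dimension $n\ge2$, with an auxiliary Riemannian metric of volume density $\mu$. Let $A$ be a smooth real symmetric bilinear form on $T^*X$, possibly degenerate, and let $V\in C^\infty(X;\R)$. Put
\[
Pu=-\operatorname{div}_\mu(A\,du)+Vu,\qquad p(x,\xi)=A_x(\xi,\xi),\qquad H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi .
\]
Null bicharacteristics are the maximal integral curves of $H_p$ in $\{p=0,\ \xi\ne0\}$. Let $\Omega\Subset X$ be open.

\begin{definition}
$\Omega$ is \emph{admissible} if each point of $\dO$ has a neighborhood in which one of the following holds.
\begin{itemize}
\item[(N)] $\Omega=\{\rho_1>0,\dots,\rho_k>0\}$, where the $\rho_j$ are smooth and $p(d\rho_j)\ne0$. The $d\rho_j$ are pairwise linearly independent and all positive on a common vector field.
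\item[(C)] $\Omega=\{\rho>0\}$, where $\rho$ is smooth, $d\rho\neq0$, and $H_p^2\rho<0$ at every non-zero covector with $\rho=p=H_p\rho=0$.
\end{itemize}
The \emph{characteristic set} $Z$ is the compact set of boundary points of type (C) at which $p(d\rho)=0$.
\end{definition}

An admissible domain is Lipschitz. Throughout Sections \ref{setup} and \ref{main} we assume the following.

\begin{hypothesis}\label{H}
$\Omega$ is admissible and \emph{non-trapping}: every null bicharacteristic contains a point that does not lie over $\Ob$.
\end{hypothesis}

We put $\cK=\{u\in C^\infty(X): Pu=0,\ \operatorname{supp}u\subset\Ob\}$.

\subsection{Cauchy data}
Let $\nu$ be the outward unit conormal and $\partial_\nu v=A(\nu,dv)$. Pairings are linear in the first argument. Let $\tau_0=1$ if $Z=\emptyset$, and otherwise
\[
\tau_0=\big(\operatorname{dist}(\cdot,\dO)+\operatorname{dist}(\cdot,Z)^2\big)^{1/2}.
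\]
The spaces $L^2_\pm=\tau_0^{\pm1/2}L^2(\Omega)$ are dual to each other, and $L^2_+\subset L^2(\Omega)\subset L^2_-$. Lemma \ref{nf} below shows that $\tau_0^{-1}$ is integrable, so bounded functions belong to $L^2_+$.

\begin{definition}
$\cX$ is the space of $u\in L^2_+$ with $Pu\in L^2_-$ for which there exist $\varphi\in H^{1/2}(\dO)$ and $\psi\in H^{-1/2}(\dO)$ such that
\begin{equation}\label{data}
\ip{Pu}{v}_\Omega-\ip{u}{Pv}_\Omega=\ip{\varphi}{\partial_\nu v}_{\dO}-\ip{\psi}{v}_{\dO}\qquad\text{for all }v\in C^\infty(X).
\end{equation}
We call $(\varphi,\psi)$ the \emph{Cauchy data} of $u$, and write $u|_{\dO}=\varphi$, $\partial_\nu u=\psi$.
\end{definition}

The Cauchy data are determined locally by $u$. Indeed, almost every boundary point has a neighborhood in which $\dO$ is a smooth non-characteristic hypersurface. There, test functions vanishing on $\dO$ determine $\varphi$, and then \eqref{data} determines $\psi$. By a partition of unity in $v$, membership in $\cX$ is also a local property. The space $\cX$ contains the restrictions of smooth functions, and it is a Hilbert space for the norm
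\[
N(u)^2=\|u\|_{L^2_+}^2+\|Pu\|^2_{L^2_-}+\|\varphi\|_{H^{1/2}}^2+\|\psi\|^2_{H^{-1/2}} .
\]

\subsection{Pseudodifferential operators}
On a closed manifold we fix a quantization $\Op$ that takes real symbols to symmetric operators and $1$ to the identity. Homogeneous symbols are cut off near the zero section, and $\|\cdot\|_r$ is the norm of $H^r$. We use the calculus of \cite[\S18.1]{Ho}. Its estimates involve only finitely many symbol seminorms, so they are uniform on bounded families. In particular:
\begin{itemize}
\item $i[P,\Op(a)]$ has principal symbol $H_pa$;
\item if $a\ge0$ ranges over a bounded subset of $S^1$, then $\ip{\Op(a)v}{v}\ge-C\|v\|_0^2$ (the sharp G\aa rding inequality);
\item the kernels of a bounded subset of $\Psi^1$ are $O(\operatorname{dist}(x,x')^{-n-1})$ off the diagonal.
\end{itemize}
A family that is bounded in $\Psi^k$ and tends to zero in $\Psi^{k+1}$ will be called \emph{vanishing of order $k$}. It tends to zero strongly from $H^r$ to $H^{r-k}$, and its kernels tend to zero off the diagonal. We use the same term for symbols.

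\section{The impedance problem on non-trapping domains}\label{main}

\subsection{Resolution of the characteristic points}
If $Z=\emptyset$, put $\tau=1$ and $\cD=\emptyset$ in what follows.

\begin{lemma}\label{nf}
$Z$ is a submanifold of codimension two. Near $Z$ there are coordinates $(s,y,z)\in(-c,c)^2\times Z$, with dual variables $(\sigma,\eta,\zeta)$, in which
\[
\Omega=\{y>s^2\},\qquad p=\alpha\,\big(2\sigma\eta+R(s,y,z;\sigma,\zeta)\big).
\]
Here $\alpha$ is a positive smooth function and $R$ is a quadratic form in $(\sigma,\zeta)$. Moreover,
\begin{equation}\label{conv}
\partial_sR>0\quad\text{where}\quad s=y=\sigma=R=0,\ \zeta\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ define $\Omega$ near $Z$, and put $q=p(d\rho)$ and $Y=A\,d\rho$. At the covector $d\rho$ one computes $H_p\rho=2q$ and $H_p^2\rho=2Yq$. So on $Z$ we have $Y\rho=0$ and, by (C), $Yq<0$. Hence $\Sigma=\{q=0\}$ is a hypersurface near $Z$, transversal to $Y$ and to $\dO$, and $Z=\Sigma\cap\dO$.

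The method of characteristics gives a solution $y$ of $p(dy)=0$ with $y=\rho$ and $dy=d\rho$ on $\Sigma$. Choose a retraction $z$ of $\Sigma$ onto $Z$, and extend it to be constant along the vector field $A\,dy$. Along the characteristics $y$ is constant, while the second derivative of $\rho$ is negative. So $y-\rho$ vanishes exactly to second order on $\Sigma$, and $y-\rho=s^2$ for a smooth defining function $s$ of $\Sigma$. Choose its sign so that $\alpha=A(dy,ds)>0$. Since $A(dy,dy)=0$ and $A(dy,dz)=0$, the symbol has the stated form.

At a point as in \eqref{conv}, choose $\eta$ so that $2\eta+\partial_\sigma R=0$. There $p=H_p\rho=0$ and $H_p^2\rho=-2\alpha^2\partial_sR$. Now \eqref{conv} follows from (C).
\end{proof}

We replace $y$ by $t=\sqrt y$ as a coordinate near $Z$, and leave the smooth structure of $\Ob\setminus Z$ unchanged. Then $\Omega=\{t>|s|\}$ near $Z$. We allow negative values of $t$, and embed a neighborhood of the resulting compact set $\Ob$ in a closed manifold $\widetilde X$. The Lipschitz structure of $\dO$ is unchanged.

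Choose $\tau\in C^\infty(\widetilde X)$ equal to $t/\alpha$ near $Z$ and positive on $\Ob\setminus Z$. It is comparable to $\tau_0$ on $\Omega$. The density $\tilde\mu=\mu/\tau$, the tensor $\tilde A=\tau A$ and the function $\tau V$ are smooth up to $\Ob$, and $\tilde\mu$ is positive. We extend them to $\widetilde X$. They define a symmetric operator $\tilde P$ that equals $\tau P$ in $\Omega$. With $\theta=2t\eta$ dual to $t$, we may take its principal symbol near $Z$ to be
\begin{equation}\label{ptilde}
\tilde p=\sigma\theta+t\,R(s,t^2,z;\sigma,\zeta).
\end{equation}
The conditions $u\in L^2_+$ and $Pu\in L^2_-$ say exactly that $u$ and $\tilde Pu$ belong to $L^2(\Omega,\tilde\mu)$. Since $\tilde A\tilde\mu=A\mu$, the boundary terms in Green's formula are unchanged. Put
\[
\cD=\{s=t=0,\ \sigma=\theta=0,\ R=0,\ \zeta\ne0\}\subset T^*\widetilde X .
\]

\begin{lemma}\label{res}
\begin{itemize}
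\item[(a)] In $\widetilde X$, every point of $\dO$ is of type \textup{(N)} for $\tilde p$.
\item[(b)] For $u\in\cX$, identity \eqref{data}, written with $\tilde P$ and $\tilde\mu$, holds for all $v\in C^\infty(\widetilde X)$.
\item[(c)] Every null bicharacteristic of $\tilde p$ through a point outside $\cD$ contains a point that does not lie over $\Ob$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) On $Z$ we have $\tilde p(dt\mp ds)=\mp1$.

(b) Let $\kappa_j=\kappa(j^{-1}\log(1/t))$ near $Z$ and $\kappa_j=1$ elsewhere, where $\kappa$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The integral of $|\partial_t\kappa_j|^2$ over $\{t>|s|\}$ is $O(1/j)$. So $\kappa_j\to1$ in $H^1(\Omega)$ for the new structure, and hence in $H^{1/2}(\dO)$.

Identity \eqref{data} holds for $\kappa_jv$, which vanishes near $Z$. By \eqref{ptilde}, $\tilde P$ contains no term in $\partial_t^2$, so $\tilde P(\kappa_jv)\to\tilde Pv$ in $L^2(\Omega,\tilde\mu)$. On the boundary, $v$ is Lipschitz and $\partial_\nu v$ is bounded. So $\kappa_jv\to v$ in $H^{1/2}$ and $\kappa_j\partial_\nu v\to\partial_\nu v$ in $L^2$. Finally, in the boundary coordinates $(s,z)$,
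\[
\partial_\nu\kappa_j=\alpha\,|d\rho|^{-1}\,\partial_s\big(\kappa_j|_{\dO}\big),
\]
which tends to zero in $H^{-1/2}$. We can therefore pass to the limit.

(c) Near $Z$ the Hamilton equations include $\dot t=\sigma$ and $\dot\sigma=-t\,\partial_sR$. If the curve passes over $Z$ with $\sigma\neq0$, then $t$ changes sign and the curve leaves $\Ob$. If it passes over $Z$ with $\sigma=0$, it stays in $\{t=\sigma=0\}$, where $\dot s=\theta$ and $\dot\theta=-R$. Outside $\cD$ the function $s$ then takes non-zero values, and again the curve leaves $\Ob$.

Over $\Ob\setminus Z$ the curve is a reparametrized null bicharacteristic of $p$. By Hypothesis \ref{H}, in one direction it either leaves $\Ob$ before meeting $Z$, or arrives at $Z$ from $\Ob\setminus Z$. In the second case it is transversal to $\dO$, by (C), so that $\sigma\neq0$ on arrival. In the new coordinates it converges to a point over $Z$ at which $\dot t\ne0$. It reaches that point in finite time and crosses into $\{t<0\}$.
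\end{proof}

\emph{Until the end of Section \ref{green} we work on $\widetilde X$ and drop the tildes.} We put $\Oe=X\setminus\Ob$.

\subsection{The exterior estimate}

\begin{proposition}\label{ext}
Let $S$ range over a bounded subset of $\Psi^0(X)$. If $w\in L^2(X)$ is supported in $\Ob$ and $Pw\in H^{-1}(X)$, then
\[
\|Sw\|_{H^1(\Oe)}\le C\big(\|w\|_0+\|Pw\|_{-1}\big).
\]
\end{proposition}

\begin{proof}
Commutators of $P$ with cutoffs map $L^2$ to $H^{-1}$, and the kernel of $S$ is uniformly smooth off the diagonal. So we may assume that $w$ is supported in a small neighborhood of type (N). There $\Oe$ is the union of the sets $\{\rho_j<0\}$, and it suffices to estimate $Sw$ on one of them.

Take coordinates with $x_n=\rho_j$ and with $x'$ constant along $A\,d\rho_j$. Then $p$ is a non-vanishing multiple of $p_1=\xi_n^2-r(x,\xi')$, with $r$ quadratic in $\xi'$. We cut off $r$ in $x$ and work on $\R^n$. The function $w$ is supported in $\{x_n\ge0\}$, and $\|p_1(x,D)w\|_{-1}\le C(\|w\|_0+\|Pw\|_{-1})$. Write $S=a(x,D)$ with $a$ bounded in $S^0$.

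Put $\lambda=\langle\xi'\rangle$, $v=\xi_n/\lambda$ and $\kappa=r/\lambda^2$, so that $p_1=\lambda^2(v^2-\kappa)$. Choose $M\ge1$ with $|\kappa|\le M^2$, and fix a large integer $k$. The function
\[
F(v)=(1+iv)^k\,a(x,\xi',\lambda v),\qquad |v|\le3M,
\]
is smooth in $v$, with values in the symbols of order zero in $(x,\xi')$. By Whitney's theorem on even functions \cite{Wh}, $F(v)=F_0(v^2)+vF_1(v^2)$ with $F_0,F_1$ smooth on $[0,9M^2]$. Extend $F_0,F_1$ to negative arguments by Seeley's extension operator \cite{Se}. Both operations are linear and continuous on $C^\infty$, so they preserve the symbol estimates in $(x,\xi')$. Define, for all $\xi$,
\[
\ell=\big(F_0(\kappa)+vF_1(\kappa)\big)(1+iv)^{-k},\qquad b=(a-\ell)/p_1 .
\]
For $|\gamma|\le k-1$ we have
\[
|\partial_x^\beta\partial_\xi^\gamma\ell|\le C\lambda^{k-1-|\gamma|}\langle\xi\rangle^{1-k}\le C\langle\xi\rangle^{-|\gamma|}.
\]
Where $|v|\ge2M$ we have $|p_1|\ge c\langle\xi\rangle^2$. Where $|v|\le3M$, the quantities $\lambda$ and $\langle\xi\rangle$ are comparable, and
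\[
b=\lambda^{-2}(1+iv)^{-k}\int_0^1(F_0'+vF_1')\big(\kappa+\vartheta(v^2-\kappa)\big)\,d\vartheta .
\]
Hence $b$ satisfies the estimates of $S^{-2}$ for $|\gamma|\le k-1$. If $k$ is large enough, the calculus gives
\[
S=\ell(x,D)+b(x,D)\,p_1(x,D)+T,
\]
with $b(x,D):H^{-1}\to H^1$ and $T:L^2\to H^1$ uniformly bounded.

The multipliers $(1+iv)^{-k}$ and $v(1+iv)^{-k}$ are bounded and holomorphic in $\Im\xi_n<0$. So they preserve supports in $\{x_n\ge0\}$. So do the operators with symbols $F_0(\kappa)$ and $F_1(\kappa)$, which act in $x'$ only. Therefore $\ell(x,D)w=0$ in $\{x_n<0\}$, and the estimate follows.
\end{proof}

\subsection{Commutator estimates and regularity}
Let $u\in\cX$ have Cauchy data $(\varphi,\psi)$, and let $f=Pu$. Extend $\varphi$ to $\Phi\in H^1(X)$ by a bounded linear operator, and put
\[
w=1_\Omega(u-\Phi),\qquad U=\Phi+w .
\]
Thus $U=u$ in $\Omega$ and $U=\Phi$ in $\Oe$. Integrate by parts in $\Oe$ and use Lemma \ref{res}(b). The terms in $\partial_\nu v$ cancel, and we obtain
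\begin{equation}\label{PU}
\ip{PU}{v}=\ip{f}{v}_\Omega+\ip{\psi}{v}_{\dO}+\int_{\Oe}\big(A(d\Phi,d\bar v)+V\Phi\bar v\big)\,\mu
\end{equation}
for smooth $v$. So $\|PU\|_{-1}+\|Pw\|_{-1}\le CN(u)$, and \eqref{PU} holds for all $v\in H^1(X)$.

\begin{lemma}\label{comm}
Let $S\in\Psi^{-2}$ be symmetric and range over a bounded subset of $\Psi^0$. Then
\[
|\ip{i[P,S]w}{w}|\le CN(u)^2 .
\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{im}
\ip{i[P,S]U}{U}=2\Im\ip{PU}{SU}.
\end{equation}
By \eqref{PU} and the trace theorem in $\Oe$, the right side is at most $CN(u)(\|SU\|_0+\|SU\|_{H^1(\Oe)})$. By Proposition \ref{ext} this is at most $CN(u)^2$. Since $[P,S]$ is bounded in $\Psi^1$ and $\Phi\in H^1$, we may replace $U$ by $w$ on the left.
\end{proof}

The next lemma lets us use the sign of $\tau$ on $\Ob$. Put $w^\sharp=\tau^{1/2}w$.

\begin{lemma}\label{hilb}
Let $B\in\Psi^{-1}$ be symmetric and range over a bounded subset of $\Psi^1$. Then
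\[
\big|\Re\ip{Bw}{\tau w}-\ip{Bw^\sharp}{w^\sharp}\big|\le C\|w\|_0^2 .
\]
The left side tends to zero along a family that is vanishing of order $1$.
\end{lemma}

\begin{proof}
The kernel $K$ of $B$ is integrable and Hermitian, so the difference equals
\[
\frac12\iint_{\Omega\times\Omega}K(x,x')\big(\tau(x)^{1/2}-\tau(x')^{1/2}\big)^2\,w(x')\,\overline{w(x)} .
\]
We bound $|K|$ by $C\operatorname{dist}(x,x')^{-n-1}$. Away from $Z$ the function $\tau^{1/2}$ is Lipschitz, and Schur's test applies. Near $Z$, take $\tau$ as a coordinate. As an operator in the other $n-1$ variables, $\operatorname{dist}^{-n-1}$ has norm $O(|\tau-\tau'|^{-2})$. What remains is the kernel
\[
\frac{(\sqrt\tau-\sqrt{\tau'})^2}{(\tau-\tau')^2}\le\frac1{\tau+\tau'},
\]
which is bounded on $L^2(0,\infty)$ by Hilbert's inequality. The last statement follows by dominated convergence.
\end{proof}

Fix a positive symbol $m$, homogeneous of degree one, that equals $|\zeta|$ in a conic neighborhood of $\cD$. The norm refers to a fixed metric on $Z$. Put $j_\eps=(1+\eps^2m^2)^{-1}\in S^{-2}$. As $\eps\to0$, the family $j_\eps-1$ is vanishing of order $0$. There is a constant $K$ with $|H_pj_\eps|\le Kmj_\eps$ for all $\eps$.

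By \eqref{ptilde}, a function $e$ of $(z,\sigma,\zeta)$ alone satisfies
\begin{equation}\label{HR}
H_pe=t\,H_Re,\qquad H_R e=\partial_\zeta R\cdot\partial_ze-\partial_zR\cdot\partial_\zeta e-\partial_sR\,\partial_\sigma e .
\end{equation}

\begin{proposition}\label{reg}
\begin{itemize}
\item[(i)] If $b\in S^{1/2}$ vanishes in a conic neighborhood of $\cD$, then $\|\Op(b)w\|_0\le CN(u)$.
\item[(ii)] $\|w^\sharp\|_{1/2}\le CN(u)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By compactness it suffices, for each $\omega\in S^*X\setminus\cD$, to prove the bound for one symbol that is elliptic at $\omega$. This is clear if $\omega$ does not lie over $\Ob$. If $p(\omega)\ne0$, it follows from the bound on $Pw$ in $H^{-1}$.

Otherwise, let $W$ be the vector field on $S^*X$ induced by $m^{-1}H_p$. By Lemma \ref{res}(c), there is a $T$ such that $e^{TW}\omega$ does not lie over $\Ob$. Replacing $P$ by $-P$ if necessary, assume $T>0$. Choose a real $a_0\in C^\infty(S^*X)$ with $a_0(\omega)\neq0$, such that no point of $e^{TW}(\operatorname{supp}a_0)$ lies over $\Ob$. Then
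\[
a=\int_0^Te^{Kr}\,a_0^2\circ e^{-rW}\,dr
\]
satisfies $a\ge0$, and $Wa=Ka+a_0^2$ over a neighborhood of $\Ob$. There $H_p(aj_\eps)\ge b_\eps^2$, with $b_\eps=a_0(mj_\eps)^{1/2}$. Since $w$ is supported in $\Ob$, the sharp G\aa rding inequality and Lemma \ref{comm} give
\[
\|\Op(b_\eps)w\|_0^2\le\ip{i[P,\Op(aj_\eps)]w}{w}+C\|w\|_0^2\le CN(u)^2 .
\]
Now let $\eps\to0$.

(ii) Choose $\chi\in C^\infty(S^*X;[0,1])$ equal to $1$ near $\cD$ and supported close to $\cD$. On its support, put $e_\eps=-\sigma j_\eps/|\zeta|$. By \eqref{conv},
\[
H_Re_\eps=j_\eps\big(\partial_sR/|\zeta|+O(|\sigma|)\big)\ge c\,mj_\eps
\]
on $\operatorname{supp}\chi$, uniformly in $\eps$, if the support is small enough. By \eqref{HR},
\[
H_p(\chi^2e_\eps)=\tau c_\eps+r_\eps,\qquad c_\eps=\alpha\chi^2H_Re_\eps\ge c'\chi^2mj_\eps .
\]
The symbols $c_\eps,r_\eps\in S^{-1}$ are bounded in $S^1$, and $r_\eps$ vanishes in a fixed conic neighborhood of $\cD$. Lemma \ref{comm} and part (i) give $\Re\ip{\Op(c_\eps)w}{\tau w}\le CN(u)^2$. Then Lemma \ref{hilb} and the sharp G\aa rding inequality give
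\[
\big\|\Op\big(\chi\,(mj_\eps)^{1/2}\big)w^\sharp\big\|_0\le CN(u).
\]
For $B_\eps=\Op((1-\chi)(mj_\eps)^{1/2})$, Lemma \ref{hilb} and part (i) give
\[
\|B_\eps w^\sharp\|_0^2\le\Re\ip{B_\eps^2w}{\tau w}+C\|w\|_0^2\le CN(u)^2 .
\]
Add the two bounds and let $\eps\to0$.
\end{proof}

\begin{corollary}\label{cpt}
The inclusion $\cX\to L^2_+$ is compact.
\end{corollary}

\begin{proof}
Let $N(u)\le1$. Then $\Phi$ stays in a compact subset of $L^2$, and $w$ is bounded in $H^{1/2}$ away from $Z$. Let $v$ be $w$ times a cutoff supported in a chart near $Z$. We show that the $L^2$ mass of $\hat v$ at high frequency is uniformly small, which gives compactness.

Put $\lambda=\langle(\sigma,\zeta)\rangle$ and fix $\delta>0$. By Proposition \ref{reg}(i), the integral of $\langle\xi\rangle|\hat v|^2$ over $\{|\theta|\ge\delta\lambda\}$ is at most $C_\delta$. To treat the region $\{|\theta|\le\delta\lambda\}$, take the Fourier transform of $v$ in $(s,z)$ only, and split it at $t=\delta^{-1/2}\lambda^{-1}$. By Cauchy--Schwarz in $t$, the part with smaller $t$ contributes at most $C\delta^{1/4}\|v\|_0$ to the $L^2$ norm over that region. The other part has $L^2$ norm at most $C\delta^{1/4}\|t^{1/2}v\|_{1/2}$. By Proposition \ref{reg}(ii), both are $O(\delta^{1/4})$.
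\end{proof}

\subsection{The Green formula}\label{green}

\begin{theorem}\label{G}
If $u,u'\in\cX$ have Cauchy data $(\varphi,\psi)$ and $(\varphi',\psi')$, then
\[
\ip{Pu}{u'}_\Omega-\ip{u}{Pu'}_\Omega=\ip{\varphi}{\psi'}_{\dO}-\ip{\psi}{\varphi'}_{\dO}.
\]
\end{theorem}

\begin{proof}
By polarization it suffices to prove that $\Im\big(\ip fu_\Omega+\ip\psi\varphi_{\dO}\big)=0$. Let $J_\eps=\Op(j_\eps)$. Then $J_\eps U\to U$ in $L^2$. By Proposition \ref{ext}, $J_\eps U$ is bounded in $H^1(\Oe)$, so it converges weakly there to $\Phi$. Its trace therefore converges weakly to $\varphi$. The last term of \eqref{PU} is real for $v=\Phi$, so
\[
\Im\ip{PU}{J_\eps U}\longrightarrow\Im\big(\ip fu_\Omega+\ip\psi\varphi_{\dO}\big).
\]
By \eqref{im} it remains to show that $\ip{i[P,J_\eps]U}{U}\to0$.

The family $[P,J_\eps]$ is vanishing of order $1$, so the terms containing $\Phi$ tend to zero. With $\chi$ as above, \eqref{HR} gives
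\[
H_pj_\eps=\tau c_\eps+r_\eps,\qquad c_\eps=\alpha\chi H_Rj_\eps,\qquad r_\eps=(1-\chi)H_pj_\eps .
\]
Both $c_\eps$ and $r_\eps$ are vanishing of order $1$. Up to a family vanishing of order $0$, the operator $i[P,J_\eps]$ is the sum of $\Op(r_\eps)$ and the symmetric part of $\tau\Op(c_\eps)$. By Proposition \ref{reg}(i), $\ip{\Op(r_\eps)w}{w}\to0$. By Proposition \ref{reg}(ii), $\ip{\Op(c_\eps)w^\sharp}{w^\sharp}\to0$. Hence $\Re\ip{\Op(c_\eps)w}{\tau w}\to0$ by Lemma \ref{hilb}.
\end{proof}

\subsection{Solvability}
We return to the original manifold and operator. Theorem \ref{G} keeps its form, because $\tilde P\tilde\mu=P\mu$ in $\Omega$.

\begin{theorem}\label{solv}
Assume Hypothesis \ref{H}, and let $\Lambda$ be an impedance. The map
\[
T:\cX\to L^2_-\times H^{-1/2}(\dO),\qquad Tu=(Pu,\ \partial_\nu u-i\Lambda u),
\]
is Fredholm of index zero. Its kernel is $\cK$, and its range consists of the pairs $(f,h)$ with $f\perp\cK$. If $\cK=0$, then $T$ is an isomorphism. If in addition $Z=\emptyset$, then \eqref{gain} holds.
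\end{theorem}

\begin{proof}
Let $Tu=(f,h)$. Theorem \ref{G} gives \eqref{formal}, and hence
\[
N(u)\le C\big(\|Tu\|+\|u\|_{L^2_+}\big).
\]
By Corollary \ref{cpt}, $T$ has finite-dimensional kernel and closed range.

If $Tu=0$, then \eqref{formal} shows that the Cauchy data vanish. So $1_\Omega u$ solves $P(1_\Omega u)=0$ on $X$. By H\"ormander's propagation theorem \cite[Thm.~26.1.1]{Ho}, its wavefront set is a union of null bicharacteristics. These lie over $\Ob$, so by Hypothesis \ref{H} there are none, and $u\in\cK$. Conversely, elements of $\cK$ have zero Cauchy data.

Let $(v,g)\in L^2_+\times H^{1/2}(\dO)$ annihilate the range of $T$. For all $u\in C^\infty(X)$ we have
\[
-\ip{v}{Pu}_\Omega=\ip{g}{\partial_\nu u}_{\dO}+\ip{i\Lambda^*g}{u}_{\dO}.
\]
This says that $Pv=0$ in $\Omega$ and that $v\in\cX$, with Cauchy data $(g,-i\Lambda^*g)$. Theorem \ref{G} gives $\Re\ip{\Lambda g}{g}=0$. So $g=0$ and $v\in\cK$. Conversely, $\cK\times\{0\}$ annihilates the range by \eqref{data}.

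Now let $\cK=0$ and $Z=\emptyset$, so that $U\in H^{1/2}$ by Proposition \ref{reg}. In the proofs of Lemma \ref{comm} and Proposition \ref{reg}(i), $f$ enters only through $\|PU\|_{-1}$ and through the term $\ip{f}{SU}_\Omega$. The latter is at most $C\|f\|_*\|U\|_{1/2}$. These proofs therefore give
\begin{equation}\label{half}
\|u\|_{H^{1/2}(\Omega)}\le C\big(\|f\|_*+\|u\|_{L^2}+\|\varphi\|_{H^{1/2}}+\|\psi\|_{H^{-1/2}}\big).
\end{equation}
By complex conjugation, the problem $Pv=u$, $\partial_\nu v+i\Lambda^*v=0$ also has a solution, with $N(v)\le C\|u\|_{L^2}$. Theorem \ref{G} gives $\|u\|_{L^2}^2=\ip fv_\Omega+\ip hv_{\dO}$. Since $\|v\|_{H^{1/2}(\Omega)}\le CN(v)$, we get $\|u\|_{L^2}\le C(\|f\|_*+\|h\|_{H^{-1/2}})$. By \eqref{formal} and the boundary condition,
\[
\|\varphi\|^2_{H^{1/2}}+\|\psi\|_{H^{-1/2}}^2\le C\big(\|f\|_*\|u\|_{H^{1/2}(\Omega)}+\|h\|_{H^{-1/2}}^2\big).
\]
Inserting these two bounds in \eqref{half} proves \eqref{gain}.
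\end{proof}

\section{Applications to the ultrahyperbolic equation}\label{appl}

\subsection{A local boundary condition}
Let $\Delta\ge0$ be the operator on $L^2(\dO)$ associated with the form $\int|d\phi|^2$ on $H^1(\dO)$. It has compact resolvent, it does not enlarge supports, and $H^{1/2}(\dO)$ is the domain of $(1+\Delta)^{1/4}$. We use finite propagation speed: $\cos(r\sqrt\Delta)$ enlarges supports by at most $|r|$. This follows from the Davies--Gaffney estimate, which holds for the Lipschitz manifold $\dO$; see \cite{Si}.

The function $E$ satisfies $E(\lambda)=(1+\lambda)E(\lambda/4)$. So its Taylor coefficients obey $0<c_k\le C\,4^{-k(k-1)/2}$. Call $\phi$ a \emph{test function} if $\|\Delta^k\phi\|_{L^2}\le C^{k+1}(k!)^C$ for some $C$ and all $k$. For such $\phi$ the series $E(\Delta)\phi=\sum c_k\Delta^k\phi$ converges in $H^1$, and its sum is supported in $\operatorname{supp}\phi$. The same holds for $E(\Delta/2)\phi$.

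\begin{definition}
A function $u\in\cX$ with Cauchy data $(\varphi,\psi)$ satisfies \eqref{Ebc} \emph{on an open set} $O\subset\dO$ if
\begin{equation}\label{weakE}
\ip{\psi-h}{E(\Delta/2)\phi}_{\dO}=i\,\ip{\varphi}{E(\Delta)\phi}_{\dO}
\end{equation}
for all test functions $\phi$ supported in $O$.
\end{definition}

This property depends only on $h|_O$ and on the restriction of $u$ to an arbitrary neighborhood of $O$.

\begin{theorem}\label{local}
Let $L(\lambda)=E(\lambda)/E(\lambda/2)$. Then $L(\Delta)$ is an impedance. For $u\in\cX$ and $h\in H^{-1/2}(\dO)$, the following are equivalent:
\begin{itemize}
\item[(a)] $\partial_\nu u-iL(\Delta)u=h$;
\item[(b)] $u$ satisfies \eqref{Ebc} on $\dO$;
\item[(c)] $u$ satisfies \eqref{Ebc} on a neighborhood of each point of $\dO$.
\end{itemize}
\end{theorem}

\begin{proof}
On $[0,\infty)$ the function $L$ is a product of increasing factors, and $L(\lambda)L(\lambda/2)=1+\lambda$. Hence
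\[
1+\lambda\le L(\lambda)^2\le1+2\lambda,
\]
and $L(\Delta)$ is an impedance. The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (c) are clear.

Assume (c), and let $\phi_0$ be an eigenfunction of $\Delta$ with eigenvalue $\lambda$. Choose $\delta>0$ such that $\delta\sqrt\lambda<\pi/2$ and \eqref{Ebc} holds on every ball of radius $3\delta$. Let $\beta\ge0$ be a non-zero even function of Gevrey class $2$, supported in $(-\delta,\delta)$. Put
\[
F=\int\beta(r)\cos(r\sqrt\Delta)\,dr .
\]
Then $\|\Delta^kF\|\le\|\beta^{(2k)}\|_{L^1}\le C^{k+1}((2k)!)^2$, so $F$ maps $L^2$ to test functions.

Write $\phi_0$ as a finite sum of functions $\phi_l$, each supported in a ball of radius $\delta$. By finite propagation speed, \eqref{weakE} holds for each $F\phi_l$. So it holds for $F\phi_0$, which is a positive multiple of $\phi_0$. Thus $\ip{\psi-h}{\phi_0}=iL(\lambda)\ip{\varphi}{\phi_0}$ for every eigenfunction, which is (a).
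\end{proof}

\subsection{The flat operator and its perturbations}
We take $X=\R^n$ with the Euclidean metric. A smooth domain is called strictly convex if its second fundamental form is definite.

\begin{corollary}\label{flat}
Let $A_0$ be the tensor of $P_0$, and let $\Omega$ be one of the domains listed in Theorem \ref{B}. If $\|A-A_0\|_{C^1(\Ob)}$ and $\sup_\Omega|V|$ are small enough, then Hypothesis \ref{H} holds and $\cK=0$. In particular, $Pu=f$ with the local condition \eqref{Ebc} is correctly posed.
\end{corollary}

\begin{proof}
Polytopes and products are of type (N). A strictly convex domain is of type (C), because $H_p^2\rho=4\operatorname{Hess}\rho\,(A_0\xi,A_0\xi)$ when $A=A_0$. Both conditions are stable under $C^1$-small changes of $A$.

Let $Y=(A_0^{-1}x)\cdot\partial_x$. For $A=A_0$ we have $H_p(\ip Y\xi/|\xi|)=2|\xi|$, and for nearby $A$ this quantity is at least $|\xi|$ over $\Ob$. Since $\ip Y\xi/|\xi|$ is bounded over $\Ob$, the domain is non-trapping.

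For smooth $u$ supported in $\Ob$ and $P'=P-V$, integration by parts gives
\[
2\Re\ip{P'u}{Yu}+\operatorname{tr}(A_0^{-1})\ip{P'u}{u}=\Re\int\big(2AA_0^{-1}-YA\big)(du,d\bar u)\ge\|du\|_{L^2}^2 .
\]
With Poincar\'e's inequality this yields $\|u\|_{L^2}\le C\|P'u\|_{L^2}$. So $\cK=0$ when $V$ is small.
\end{proof}

Together with Theorems \ref{solv} and \ref{local}, this proves Theorem \ref{B}.

\subsection{Conditions of finite order}
Write $P_0=-\sum\epsilon_j\partial_j^2$ with $\epsilon_j=\pm1$. On the ball we use the classical reduction to polynomials, which goes back to Fischer \cite{Fi}.

\begin{proposition}\label{ball}
Let $\Omega$ be the unit ball. The map $u\mapsto(P_0u,\ \partial_\nu u-iu)$ is an isomorphism from $C^\infty(\Ob)$ onto $C^\infty(\Ob)\times C^\infty(\dO)$.
\end{proposition}

\begin{proof}
Let $(f,h)$ be the image of $u$, and use $L^2$ norms. Green's formula gives
\begin{equation}\label{rob}
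\|u\|_{\dO}^2\le2\|f\|_\Omega\|u\|_\Omega+\|h\|^2_{\dO}.
\end{equation}
Since $\cK=0$, the map is injective.

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$. As $\partial_\nu=\sum\epsilon_jx_j\partial_j$, the map sends $\mathcal P_k$ into $\mathcal P_{k-2}\times\mathcal P_k|_{\dO}$. These two spaces have the same dimension, so the map is a bijection between them. For $u\in\mathcal P_k$ with $k\ge1$, Theorem \ref{solv} with $\Lambda=(1+\Delta)^{1/2}$ gives
\[
\|u\|_\Omega\le C\big(\|f\|_\Omega+\|h\|_{\dO}+k^{1/2}\|u\|_{\dO}\big).
\]
With \eqref{rob} we obtain $\|u\|_\Omega\le Ck(\|f\|_\Omega+\|h\|_{\dO})$.

By Jackson's theorem, smooth data are sums of polynomial data of degree at most $k$ whose norms are $O(k^{-\infty})$. By Markov's inequality, each $C^l$ norm on $\mathcal P_k$ is bounded by a power of $k$ times the $L^2$ norm. So the corresponding series of solutions converges in $C^\infty(\Ob)$. The inverse is continuous by the open mapping theorem.
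\end{proof}

This argument uses the special shape of the ball, and it loses derivatives. The next result shows that finite order cannot give \eqref{gain} in general. Its assumption on $b_F$ only says that $B_F$ is not, to leading order, a multiple of $P_0$.

\begin{proposition}\label{cube}
Let $\Omega=(0,1)^n$. For each face $F$, let $B_F$ be a differential operator with smooth coefficients and principal symbol $b_F$. Assume that for almost every $x\in F$, the polynomial $b_F(x,\cdot)$ does not vanish identically on the null cone. Then there are no constants $C$ and $l$ such that
\begin{equation}\label{false}
\|u\|_{H^{1/2}(\Omega)}\le C\Big(\|P_0u\|_*+\|u\|_{L^2}+\sum_F\|B_Fu\|_{C^l(F)}\Big)\qquad\text{for all }u\in C^\infty(\Ob).
\end{equation}
\end{proposition}

\begin{proof}
The null cone without its vertex is a connected analytic manifold. By Fubini's theorem there is a null covector $\xi$ with rationally independent coordinates such that $b_F(x,\pm\xi_1,\dots,\pm\xi_n)\neq0$ for all faces, all signs and almost all $x\in F$. Put $v=(\epsilon_j\xi_j)_j$. The flow $\omega\mapsto\omega+rv$ on $\mathbb T=\R^n/2\mathbb Z^n$ is ergodic.

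Let $\pi:\mathbb T\to\Ob$ be the folding map, $\pi(\omega)_j=\operatorname{dist}(\omega_j,2\mathbb Z)$. For almost every $\omega$, the broken null ray $r\mapsto\pi(\omega+rv)$ avoids the edges and the zeros of these symbols. Define a piecewise constant function $a(\omega,r)$ by $a(\omega,0)=1$ and by the rule that, at a reflection at $x\in F$, it is multiplied by
\[
-\,b_F(x,\xi_{\mathrm{in}})/b_F(x,\xi_{\mathrm{out}}).
\]
Then $a(\omega,r+r')=a(\omega,r)\,a(\omega+rv,r')$. The ray of $-\omega$ is the ray of $\omega$ run backwards, with opposite covectors. Since $b_F$ is homogeneous, this gives
\begin{equation}\label{rev}
a(-\omega,r)=a(\omega,-r).
\end{equation}

Assume \eqref{false}. We claim that for almost every $\omega$,
\begin{equation}\label{poinc}
\int|\chi(r)a(\omega,r)|^2\,dr\le C'\int|\chi'(r)a(\omega,r)|^2\,dr
\end{equation}
for all compactly supported Lipschitz functions $\chi$. By density we may take $\chi$ smooth and constant near the reflection times.

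We use geometrical optics with linear phases and frequency $\lambda$, in a thin tube around a finite part of the ray. On each leg we solve the transport equations to all orders. Their initial values are determined recursively by the boundary condition, since $b_F(x,\xi_{\mathrm{out}})\ne0$. The leading amplitude is $a\beta$, where $\beta$ is a transversal cutoff. Multiplying each leg by $\chi(r)$ gives functions $u_\lambda$ with $B_Fu_\lambda=O(\lambda^{-\infty})$. Up to $O(\lambda^{-\infty})$, $P_0u_\lambda$ is supported away from $\dO$, and its leading amplitude is a constant times $\lambda\chi'a\beta$.

Legs with the same covector have disjoint tubes, and the others are asymptotically orthogonal. Hence, as $\lambda\to\infty$,
\[
\|u_\lambda\|_{H^{1/2}}\ge(c+o(1))\lambda^{1/2}\|\chi a\beta\|_{L^2},\qquad
\|P_0u_\lambda\|_*\le C\lambda^{1/2}\|\chi'a\beta\|_{L^2}+O(1),
\]
with $c$ and $C$ independent of $\chi$ and $\beta$, while $\|u_\lambda\|_{L^2}=O(1)$. Insert these in \eqref{false}, let $\lambda\to\infty$, and then shrink the tube. This proves \eqref{poinc}.

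Let $E_\pm$ be the set of $\omega$ for which $|a(\omega,\cdot)|^{-2}$ is integrable on $\R_\pm$. Suppose that $\omega$ lies in neither set. Take $\chi=1$ on $[-1,1]$, decreasing to zero on each side over a long interval on which $\chi'$ is proportional to $|a|^{-2}$. The right side of \eqref{poinc} then becomes arbitrarily small, which is impossible. So $E_+\cup E_-$ has full measure.

Both sets are invariant under the flow, and by \eqref{rev} they are exchanged by $\omega\mapsto-\omega$. By ergodicity both have full measure. Therefore $I(\omega)=\int_\R|a(\omega,r)|^{-2}dr$ is finite and positive almost everywhere. Since $I(\omega+rv)=|a(\omega,r)|^2I(\omega)$, we find
\[
\int_\R\frac{dr}{I(\omega+rv)}=1 .
\]
Integrate over $\mathbb T$. By invariance of the measure the left side becomes infinite, a contradiction.
\end{proof}

\end{document}
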